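\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=cyan]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left\langle{#1}\right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
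\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform regularity by truncation]{Uniform Regularity in Lipschitz free Spaces by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga, Petitjean, Proch\'azka and Veeorg showed that every V*-set in the Lipschitz free space over a complete metric space is uniformly regular. This applies in particular to weakly compact sets. We give a short proof that consists of one gliding hump and one telescoping sum. It uses neither supports nor multiplication operators, and it yields the tightness of these sets as a special case instead of relying on it. We also give short proofs of the companion results on scattered metric spaces and on sums of small molecules, the latter under a weaker hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

Many isomorphic properties of a Banach space are statements about its weakly compact subsets. In the Lipschitz free space $\F(M)$ over a complete metric space $M$, much of what is known about such sets goes back to a lemma of Kalton \cite[Lemma~4.5]{Kalton}, according to which a weakly null sequence is concentrated near a finite subset of $M$ when $M$ is bounded. Aliaga, No\^us, Petitjean and Proch\'azka \cite{ANPP} developed this into the theorem that weakly precompact sets are \emph{tight}: they lie uniformly close to the free space over a compact subset of $M$. Aliaga, Perneck\'a and Quero \cite{APQ} extended the conclusion to the larger class of V*-sets, which we recall in Section~\ref{s:weak}.

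Guided by Grothendieck's description of weakly compact sets of measures (see \cite[Theorem~5.3.2]{AK}), Aliaga, Petitjean, Proch\'azka and Veeorg \cite{APPV} introduced a stronger property, in which an arbitrary open set takes the place of $M$.

\begin{definition*}
A bounded set $W\subset\F(M)$ is \emph{uniformly regular} if, whenever $U\subset M$ is open and $\ep>0$, some compact $K\subset U$ satisfies
$$W\subset \F(K\cup(M\setminus U))+\ep B_{\F(M)}.$$
\end{definition*}

The purpose of this note is to give a simpler proof of their main result.

\begin{maintheorem}[\cite{APPV}]\label{thmA}
If $M$ is a complete metric space, then every V*-set in $\F(M)$ is uniformly regular. In particular, so is every relatively weakly compact set.
\end{maintheorem}

The proof in \cite{APPV}, the only one we know of, runs three successive gliding hump constructions. Between the second and the third it calls on a theorem of \cite{ANPP} to produce a compact set. We need a single gliding hump, and we replace that theorem by a few lines about minima of Lipschitz functions. Two choices make this possible. First, we measure distances relative to $d(\cdot,M\setminus U)$ from the outset, so that escaping to infinity, spreading out and approaching the boundary of $U$ become one phenomenon. Second, we truncate the test functions instead of approximating the elements of $W$.

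Working with test functions also shortens the description of the spaces where the converse holds.

\begin{maintheorem}[\cite{APPV}]\label{thmB}
For a complete metric space $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is scattered;
\item all uniformly regular subsets of $\F(M)$ are relatively compact;
\item all uniformly regular subsets of $\F(M)$ are relatively weakly compact;
\item all uniformly regular subsets of $\F(M)$ are V*-sets.
\end{enumerate}
\end{maintheorem}

The two theorems together give the following.

\begin{maincorollary}[\cite{APPV}]\label{corC}
The free space over a complete scattered metric space has property (V*).
\end{maincorollary}

Our last result is independent of the previous ones and concerns sums of the molecules $m_{xy}=(\delta(x)-\delta(y))/d(x,y)$. It is proved in \cite[Section~5]{APPV} under the additional hypothesis $\sup_n\sum_k|\lambda^n_k|<\infty$.

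\begin{maintheorem}\label{thmD}
Let $\gamma_n=\sum_k\lambda_k^n m_{x_k^ny_k^n}$ be elements of norm one in $\F(M)$, each sum being finite or norm convergent. If $\sum_k d(x_k^n,y_k^n)\to0$, then $\norm{\gamma+\gamma_n}\to\norm{\gamma}+1$ for all $\gamma\in\F(M)$, and some subsequence of $(\gamma_n)$ is an asymptotically isometric $\ell_1$-basis.
\end{maintheorem}

The proof of Theorem~\ref{thmA} occupies Section~\ref{s:criterion} and the first lines of Section~\ref{s:compact}. No result of \cite{ANPP,APQ,APPV} is used in any of our proofs. We do not revisit the results of \cite{APPV} on $\R$-trees.

\section{Preliminaries}

\subsection{Notation}

Banach spaces are real, and $B_X$ is the closed unit ball of $X$. From now on $(M,d)$ is a complete metric space with a base point $0$. For $A\subset M$ and $r>0$ we put $A^c=M\setminus A$ and $[A]_r=\set{x\in M:d(x,A)\leq r}$. The space $\Lip_0(M)$ consists of the real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant $\norm{\cdot}_L$. We write $f^+=\max\set{f,0}$, and recall that the maximum and the minimum of two $L$-Lipschitz functions are $L$-Lipschitz. A sequence of functions $(f_n)$ is called \emph{disjoint} if the sets $\set{f_n\neq0}$ are pairwise disjoint.

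\subsection{Lipschitz free spaces}

The space $\F(M)$ is the closed linear span in $\Lip_0(M)^*$ of the evaluations $\delta(x)$, $x\in M$. The map $\delta$ is an isometric embedding, the dual of $\F(M)$ is $\Lip_0(M)$, and a bounded net in $\Lip_0(M)$ converges weak$^*$ exactly when it converges pointwise; see \cite{Weaver}. For $A\subset M$, we write $\F(A)$ for the closed linear span of $\delta(A\cup\set{0})$.

To a non-empty bounded set $W\subset\F(M)$ we attach the seminorm
$$p(f)=\sup_{\gamma\in W}\abs{\duality{f,\gamma}},\qquad f\in\Lip_0(M).$$
It is a supremum of weak$^*$ continuous functions, so
\begin{equation}\label{e:lsc}
p(f)\leq\liminf_i p(f_i)\quad\text{if $(f_i)$ is a bounded net and $f_i\to f$ pointwise.}
\end{equation}
For open $U\subset M$, let
$$c(U)=\sup\set{p(f): f\in B_{\Lip_0(M)},\ f\geq0,\ f=0\text{ on }U^c}.$$
The annihilator of $\F(U^c)$ consists of the functions that vanish on $U^c$. The Hahn--Banach theorem and the decomposition $f=f^+-(-f)^+$ therefore give
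\begin{equation}\label{e:HB}
c(U)\leq\sup_{\gamma\in W}\dist(\gamma,\F(U^c))\leq2c(U).
\end{equation}
Thus $W$ is uniformly regular if and only if, for each open $U$, the number $c(U\setminus K)$ can be made arbitrarily small by a choice of compact $K\subset U$.

\subsection{V*-sets}\label{s:weak}

A series $\sum f_n$ in a dual space $X^*$ is \emph{weakly unconditionally Cauchy} (WUC) if $\sum|\phi(f_n)|<\infty$ for all $\phi\in X^{**}$. A set $W\subset X$ is a \emph{V*-set} if $\sup_{\gamma\in W}\abs{\duality{f_n,\gamma}}\to0$ for each such series. Testing on the series $\sum2^{-n}f$ shows that V*-sets are weakly bounded, hence bounded.

Relatively weakly compact sets are V*-sets. Indeed, a WUC series defines a bounded operator $\gamma\mapsto(\duality{f_n,\gamma})_n$ into $\ell_1$, and by Schur's theorem this operator maps them to relatively compact sets. When the converse holds, $X$ is said to have \emph{property (V*)}.

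A series $\sum f_n$ in $\Lip_0(M)$ is WUC as soon as there is a constant $C$ with
\begin{equation}\label{e:WUC}
\sum_n|f_n(x)-f_n(y)|\leq C\,d(x,y)\qquad\text{for all }x,y\in M,
\end{equation}
because all finite sums $\sum\pm f_n$ then have norm at most $C$.

\subsection{Relation to the earlier proofs}

The argument of \cite{APPV} first confines $W$ near a bounded set, and then near small neighbourhoods of finite sets. Tightness then follows from \cite[Theorem~3.2]{ANPP}, whose proof composes multiplication operators, tracks supports, and uses the intersection theorem for free spaces. A last induction, inside the compact set so obtained, deals with the open set $U$. An exposition of the tightness theorem can be found in \cite[Section~5]{Aliaga}.

We keep several ideas from these works. Step~1 below is a version of Kalton's gliding hump, in the form it takes in \cite[Proposition~3.3]{ANPP} and \cite[Section~2.1]{APQ}. Balls with radii proportional to the distance to a closed set appear in the last induction of \cite{APPV}. Step~2 obtains a compact set by intersecting neighbourhoods of finite sets, as in \cite{ANPP} and in the classical proof that a finite measure on a Polish space is tight. Our contribution is to use the relative scale throughout, together with the truncation in Step~3.

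\section{Uniform regularity and disjoint sequences}\label{s:criterion}

The following criterion is \cite[Theorem~2.8]{APPV}. Only the implication $(iii)\Rightarrow(i)$ is needed for Theorem~\ref{thmA}.

\begin{theorem}\label{t:criterion}
For a non-empty bounded set $W\subset\F(M)$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $W$ is uniformly regular;
\item $\sup_{\gamma\in W}\dist(\gamma,\F(U_n^c))\to0$ whenever the open sets $U_n$ are pairwise disjoint;
\item $p(f_n)\to0$ for every bounded disjoint sequence $(f_n)$ in $\Lip_0(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: A compact subset $K$ of $U=\bigcup_nU_n$ meets only finitely many of the $U_n$. Hence $c(U_n)\leq c(U\setminus K)$ for large $n$, and \eqref{e:HB} applies.

\smallskip
$(ii)\Rightarrow(iii)$: With $U_n=\set{f_n\neq0}$ we have $\abs{\duality{f_n,\gamma}}\leq\norm{f_n}_L\dist(\gamma,\F(U_n^c))$.

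\smallskip
$(iii)\Rightarrow(i)$: Given an open set $U$ and $\ep>0$, we look for a compact $K\subset U$ with $c(U\setminus K)\leq\ep$. Removing the base point from an open set does not change $c$, so we may assume that $0\notin U$, and also that $U\neq\emptyset$. Put $\rho=d(\cdot,U^c)$, and let $\mathcal C$ be the cone of non-negative Lipschitz functions that vanish on $U^c$. Every $1$-Lipschitz $f\in\mathcal C$ satisfies $f\leq\rho$. For $n\in\N$ and a non-empty finite set $F\subset U$, let
$$A_n(F)=\set{x\in M: n\,d(x,F)\leq\rho(x)}.$$

\textbf{Step 1}: \emph{For all $n\in\N$ and $\eta>0$ there is a non-empty finite $F\subset U$ such that $p(f)\leq\eta\norm{f}_L$ whenever $f\in\mathcal C$ vanishes on $A_n(F)$.}

Suppose not, and start from any non-empty finite $E_1\subset U$. Given $E_k$, choose $f_k\in\mathcal C$ of norm one that vanishes on $A_n(E_k)$ and has $p(f_k)>\eta$. The function $(f_k-n\,d(\cdot,E))^+$ is $(n+1)$-Lipschitz and agrees with $f_k$ on $E\cup U^c$. It therefore tends pointwise to $f_k$ as $E$ increases through the finite subsets of $U$. By \eqref{e:lsc}, there is a finite set $E_{k+1}$ with $E_k\subset E_{k+1}\subset U$ such that
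$$h_k=\big(f_k-n\,d(\cdot,E_{k+1})\big)^+\quad\text{satisfies}\quad p(h_k)>\eta.$$
If $h_k(x)>0$, then $n\,d(x,E_{k+1})<f_k(x)\leq\rho(x)$, and so $x\in A_n(E_{k+1})\setminus A_n(E_k)$. The sets $A_n(E_k)$ increase with $k$, so the bounded sequence $(h_k)$ is disjoint. This contradicts $(iii)$.

\medskip
For each $n$, let $F_n$ be the set given by Step~1 for $\eta_n=2^{-n}\ep/(2n+3)$. Define
$$g_n=2\rho-n\,d(\cdot,F_n),\qquad K_n=\bigcap_{j\leq n}\set{g_j\geq0},\qquad K=\bigcap_nK_n.$$
Then $g_n$ is $(n+2)$-Lipschitz, and $g_n\geq\rho$ on $A_n(F_n)$. Also $K\subset U$, since $g_1<0$ on $U^c$.

\medskip
\textbf{Step 2}: \emph{$K$ is compact, and every open set containing $K$ contains some $K_N$.}

For $x\in K_3$ we have $\rho(x)\leq\max_{F_3}\rho+d(x,F_3)\leq\max_{F_3}\rho+\frac23\rho(x)$, so $\rho$ is bounded on $K_3$ by some $R>0$. Hence $K_n\subset[F_n]_{2R/n}$ for $n\geq3$. The sets $K_n$ are closed and decreasing. It follows that any sequence with $x_n\in K_n$ is totally bounded and, $M$ being complete, has a subsequence converging to a point of $K$. Both assertions follow.

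\medskip
\textbf{Step 3}: \emph{$c(U\setminus K)\leq\ep$.}

Let $f\in\mathcal C$ be $1$-Lipschitz and vanish on $K$. Fix $t>0$ and put
$$f_0=(f-t)^+,\qquad f_n=\min\set{f_{n-1},g_n^+}\quad(n\geq1).$$
Then $f_n$ is $(n+2)$-Lipschitz, $0\leq f_n\leq f_0\leq\rho$, and $f_n=0$ outside $K_n$ for $n\geq1$. By Step~2, some $K_N$ is contained in $\set{f<t}$, where $f_0$ vanishes. So $f_N=0$.

On $A_n(F_n)$ we have $f_{n-1}\leq\rho\leq g_n$, hence $f_n=f_{n-1}$. Thus $f_{n-1}-f_n$ is a $(2n+3)$-Lipschitz element of $\mathcal C$ that vanishes on $A_n(F_n)$, and
$$p\big((f-t)^+\big)\leq\sum_{n=1}^Np(f_{n-1}-f_n)\leq\sum_{n=1}^N(2n+3)\eta_n\leq\ep.$$
Letting $t\to0$ and using \eqref{e:lsc}, we get $p(f)\leq\ep$.
\end{proof}

\section{Uniform regularity and compactness}\label{s:compact}

The main theorem now follows as in \cite{APPV}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
A disjoint sequence in $B_{\Lip_0(M)}$ satisfies \eqref{e:WUC} with $C=2$, because at most two terms of that sum are non-zero. The corresponding series is thus WUC, so every non-empty V*-set satisfies condition $(iii)$ of Theorem~\ref{t:criterion}.
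\end{proof}

We turn to Theorem~\ref{thmB}. Recall that $M$ is \emph{scattered} if each of its non-empty subsets has an isolated point. The example below, like the one in \cite[Proposition~3.3]{APPV}, averages molecules over a Cantor scheme. Averaging against a measure spares us the counting argument used there, and an explicit WUC series spares us the passage through $L^1$.

\begin{proposition}\label{p:perfect}
If $M$ is not scattered, then some uniformly regular subset of $\F(M)$ is not a V*-set.
\end{proposition}

\begin{proof}
Let $P\subset M$ be non-empty and without isolated points. By induction on the length $|s|$ of a finite binary word $s$, choose $z_s\in P$ so that
$$z_{s0}=z_s,\qquad r_s:=d(z_s,z_{s1})>0,\qquad r_{s0},r_{s1}\leq r_s/10.$$
Regard $M$ as a subset of the Banach space $X=\F(M)$, and let
$$D_s=\set{x\in X:\norm{x-z_s}\leq2r_s},\qquad R_s=\set{x\in X:\tfrac15r_s<\norm{x-z_s}<\tfrac45r_s}.$$
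The function $\norm{\cdot-z_s}$ is at most $\frac15r_s$ on $D_{s0}$, and lies between $\frac45r_s$ and $\frac65r_s$ on $D_{s1}$. So $D_{s0}$, $D_{s1}$ and $R_s$ are pairwise disjoint subsets of $D_s$. Consequently, balls $D_s$ of the same generation are pairwise disjoint, and so are all the annuli $R_s$.

Let $\varphi_s$ be the function $\norm{\cdot-z_s}$ truncated to the interval $[\frac15r_s,\frac45r_s]$. It is $1$-Lipschitz, and it attains an extreme value at each point outside $R_s$. Along a segment $[x,y]\subset X$, its derivative therefore vanishes almost everywhere outside $R_s$. Hence $|\varphi_s(x)-\varphi_s(y)|$ is at most the length of $[x,y]\cap R_s$. This shows that the functions
$$f_n=\sum_{|s|=n-1}(\varphi_s-\varphi_s(0)),$$
restricted to $M$, satisfy \eqref{e:WUC} with $C=1$. So $\sum f_n$ is WUC.

For $\sigma\in\set{0,1}^\N$, let $x_\sigma\in M$ be the limit of $z_s$ along the initial segments $s$ of $\sigma$. It belongs to the corresponding balls $D_s$ and depends continuously on $\sigma$. Let $u_n(\sigma)$ and $v_n(\sigma)$ be the points obtained in the same way after setting the $n$-th digit of $\sigma$ equal to $1$ and to $0$, respectively. If $s$ consists of the first $n-1$ digits of $\sigma$, then $u=u_n(\sigma)$ lies in $D_{s1}$ and $v=v_n(\sigma)$ lies in $D_{s0}$. Thus $0<d(u,v)\leq\frac75r_s$ and $\varphi_s(u)-\varphi_s(v)=\frac35r_s$, while $\varphi_t(u)=\varphi_t(v)$ for every other word $t$ of length $n-1$. Let $\mathbb P$ be the fair coin-tossing measure and put
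$$\gamma_n=\int m_{u_n(\sigma)v_n(\sigma)}\,d\mathbb P(\sigma)\in B_{\F(M)};$$
the integrand is continuous. Then $\duality{f_n,\gamma_n}\geq\frac37$, so $W=\set{\gamma_n:n\in\N}$ is not a V*-set.

Finally, let $\mu$ be the distribution of $x_\sigma$. If $f\in B_{\Lip_0(M)}$ vanishes outside an open set $U$, then
$$\abs{\duality{f,\gamma_n}}\leq\mathbb P(u_n\in U)+\mathbb P(v_n\in U)=2\mu(U).$$
Since $\mu(U_k)\to0$ for pairwise disjoint open sets $U_k$, the set $W$ is uniformly regular by Theorem~\ref{t:criterion}.
\end{proof}

For the opposite direction, \cite{APPV} combines Kalton's decomposition, a transfinite induction and compact reduction. One more truncation is enough.

\begin{proposition}\label{p:scattered}
If $M$ is scattered, then every uniformly regular set $W\subset\F(M)$ is relatively compact.
\end{proposition}

\begin{proof}
Assume $W\neq\emptyset$, and call an open set $V$ \emph{thin} if $\inf_Fc(V\setminus F)=0$, where $F$ runs over the finite subsets of $M$. The empty set is thin. We claim that the union $U$ of a non-empty chain of thin sets is thin.

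Given $\ep>0$, choose a compact $K\subset U$ with $c(U\setminus K)<\ep$, and a member $V$ of the chain that contains $K$. We may assume that $V\neq M$. Take $r>0$ such that $d(\cdot,V^c)\geq r$ on $K$. Take a finite set $F$ with $c(V\setminus F)<\ep$, and enlarge it so that $K\subset[F]_r$. Let $f\in B_{\Lip_0(M)}$ be non-negative and vanish on $F\cup U^c$. Since $f\leq r$ on $K$, the $1$-Lipschitz function $g=\min\set{f,d(\cdot,V^c)}$ agrees with $f$ on $K\cup U^c$. It also vanishes on $F\cup V^c$. Therefore
$$p(f)\leq p(g)+p(f-g)\leq c(V\setminus F)+2c(U\setminus K)<3\ep,$$
which proves the claim.

By Zorn's lemma there is a maximal thin set $V$. If $z$ were an isolated point of $V^c$, then $V\cup\set{z}$ would be open and thin. Hence $V=M$. By \eqref{e:HB}, the bounded set $W$ lies arbitrarily close to finite-dimensional subspaces $\F(F)$, so it is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB} and Corollary~\ref{corC}]
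Proposition~\ref{p:scattered} is $(1)\Rightarrow(2)$, the implications $(2)\Rightarrow(3)\Rightarrow(4)$ hold in any Banach space, and Proposition~\ref{p:perfect} is $(4)\Rightarrow(1)$. The corollary follows from Theorem~\ref{thmA} and $(1)\Rightarrow(3)$.
\end{proof}

\section{Sums of small molecules}

As in \cite{APPV}, a normalized sequence $(e_j)$ is an \emph{asymptotically isometric $\ell_1$-basis} if for each $C<1$ there is $j_0$ such that $\|\sum_{j\geq j_0}a_je_j\|\geq C\sum_{j\geq j_0}|a_j|$ for all finitely supported $(a_j)$.

Theorem~\ref{thmD} for single molecules is due to Jung and Rueda Zoca \cite[Theorem~2.6]{JRZ}. The proof for sums in \cite{APPV} rests on a variant of cyclical monotonicity. We combine two familiar devices instead. One is to flatten a function by integrating the indicator of the complement of a small set, as in the construction of locally flat functions (see \cite[Section~2]{Aliaga}). The other is the interpolation $f+\psi\circ(g-f)$, known from nonlinear semigroup theory \cite{BC,CG}.

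\begin{proof}[Proof of Theorem~\ref{thmD}]
Choose $g,f_n\in B_{\Lip_0(M)}$ with $\duality{g,\gamma}=\norm{\gamma}$ and $\duality{f_n,\gamma_n}=1$, and put $w_n=g-f_n$. Let $E_n\subset\R$ be the union over $k$ of the intervals with endpoints $w_n(x_k^n)$ and $w_n(y_k^n)$. Its Lebesgue measure satisfies $|E_n|\leq2\sum_kd(x_k^n,y_k^n)\to0$. Define
$$\psi_n(t)=\int_0^t\mathbf 1_{\R\setminus E_n},\qquad h_n=f_n+\psi_n\circ w_n.$$
Since $\psi_n$ is non-decreasing and $1$-Lipschitz, for any $x,y\in M$ there is $\theta\in[0,1]$ with
$$h_n(x)-h_n(y)=(1-\theta)\big(f_n(x)-f_n(y)\big)+\theta\big(g(x)-g(y)\big).$$
So $h_n\in B_{\Lip_0(M)}$. For the pairs $(x_k^n,y_k^n)$ we can take $\theta=0$, so $\duality{h_n,\gamma_n}=1$. Moreover $|h_n-g|\leq|E_n|$ on $M$, so $h_n\to g$ weak$^*$. Hence
$$\norm{\gamma}+1\geq\norm{\gamma+\gamma_n}\geq\duality{h_n,\gamma}+1\longrightarrow\norm{\gamma}+1.$$

The extraction of the subsequence is standard. The convergence just proved is uniform for $\gamma$ in a compact set, since the functions involved are $1$-Lipschitz. Let $Y\subset\F(M)$ be a finite-dimensional subspace and let $\ep\in(0,1)$. For large $n$ we then have
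$$\norm{y+a\gamma_n}\geq(1-\ep)(\norm{y}+|a|)\qquad\text{for all }y\in Y,\ a\in\R.$$
Indeed, it suffices to consider $a=1$, and the triangle inequality covers the case $\norm{y}\geq2/\ep$. Choose $n_1<n_2<\cdots$ by applying this with $\ep=2^{-j}$ and $Y$ the span of $\gamma_{n_1},\dots,\gamma_{n_{j-1}}$. The tail $(\gamma_{n_j})_{j\geq j_0}$ satisfies the lower $\ell_1$-estimate with constant $\prod_{j\geq j_0}(1-2^{-j})$, which tends to $1$.
\end{proof}

\section{Final remarks}

\begin{remark}
For $U=M$, the proof of Theorem~\ref{thmA} is a direct proof of the tightness theorems of \cite{ANPP,APQ}. The base point is removed, so $\rho=d(\cdot,0)$, and no reduction to bounded metric spaces is needed. Our truncations are not linear, however. They do not provide the linear approximating maps that \cite[Theorem~2.3]{ANPP} supplies in addition to tightness.
\end{remark}

\begin{remark}
In the proof of Theorem~\ref{t:criterion}, completeness is used only in Step~2. Steps~1--3 use nothing about $p$ beyond $(iii)$, the lower semicontinuity \eqref{e:lsc} and the fact that it is a seminorm.
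\end{remark}

\end{document}
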